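\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ATL}{\ensuremath{\mathsf{ATL}}}
\newcommand{\ATLo}{\ensuremath{\mathsf{ATL}_{\mathrm{orig}}}}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\CPre}{\mathsf{CPre}}
\newcommand{\Diam}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\X}{\mathbf{X}\,}
\newcommand{\G}{\mathbf{G}\,}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\R}{\mathbin{\mathbf{R}}}
\newcommand{\DD}[1]{\ensuremath{\Delta^{\mathsf P}_{#1}}}
\newcommand{\SP}[1]{\ensuremath{\Sigma^{\mathsf P}_{#1}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
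\newcommand{\LEX}[1]{\ensuremath{\mathsf{LEX}_{#1}}}

\title{Short Proofs for the Complexity and Expressiveness of ATL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The logic \ATL{} describes what coalitions of agents can enforce in a game.
Laroussinie, Markey and Oreiby proved that, when the number of agents is part
of the input, its model-checking problem is \DD2-complete on alternating
transition systems and \DD3-complete on implicit concurrent game structures.
We first give a simpler proof of this theorem. Both lower bounds follow from
one short induction, which shows that the formula $(\Diam A\X\neg)^r p$
computes a bit of a lexicographic maximum. We then give a simpler proof of
their theorem that ``Release'' is not definable from ``Next'', ``Always'' and
``Until'', using games in which the last two modalities are degenerate.
\end{abstract}

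\maketitle

\section{Introduction}

\subsection*{Alternating-time temporal logic}
Model checking asks whether a finite system satisfies a logical specification.
For systems with several agents, Alur, Henzinger and Kupferman introduced the
logic \ATL{}~\cite{AHK97,AHK02}. Its formula $\Diam A\phi$ says that the
agents in $A$ can guarantee the temporal property $\phi$, however the others
behave.

\subsection*{Multi-agent models}
If a game is given by its full transition table, \ATL{} model checking takes
polynomial time~\cite{AHK02}. That table may be exponential in the number of
agents, and two common formats avoid writing it down. An \emph{implicit
concurrent game structure} (implicit CGS) describes it by boolean formulae. In
an \emph{alternating transition system} (ATS), moves are sets of locations and
are combined by intersection. The main theorem of Laroussinie, Markey and
Oreiby~\cite{LMO08} is that model checking is \DD3-complete in the first
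format and \DD2-complete in the second. Here
$\DD2=\mathsf P^{\NP}$ and $\DD3=\mathsf P^{\SP2}$.

\subsection*{Our contributions}
First we reprove both completeness results (Theorems~\ref{thm-cgs}
and~\ref{thm-ats}). The reductions of~\cite{LMO08} start from a sequence of
satisfiability questions, each depending on the previous answers. Additional
agents guess those answers, and an opponent may challenge any guess. A
positive guess is verified by continuing an ``Until'' objective, and a
negative one by a nested formula, reached through auxiliary locations. For
each kind of model, a separate induction then relates formulae, strategies and
answers.

We start instead from the lexicographic maximum $z$ of a set of bit vectors.
To certify that $z_i=1$, it is enough to give a vector of the set that has a
$1$ in position $i$ and is \emph{at least} $z$ in each earlier position. So
only zeros ever have to be challenged. This removes the guessing agents, the
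auxiliary locations, the ``Until'' modality and all reasoning about
strategies. What remains is a single induction (Lemma~\ref{lem-key}) that
serves both kinds of models.

Then we reprove the other principal result of~\cite{LMO08}, that the original
syntax of \ATL{} cannot express ``Release'' (Theorem~\ref{thm-rel}). The proof
in~\cite{LMO08} transfers strategies between two families of states, by a case
analysis over modalities and moves. In our games, ``Always'' and ``Until''
create no new sets of locations beyond boolean combinations, so only ``Next''
has to be followed.

The only outside results we use are the Cook--Levin theorem and the
\SP2-completeness of $\exists\forall$-satisfiability. The other topics
of~\cite{LMO08}, such as extensions of \ATL{} and the cost of translations
between models, are not treated here.

\subsection*{Related works}
The closest work is~\cite{LMO08}; see~\cite{BDJ10} for a survey. We keep two
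devices from~\cite{LMO08}: an opponent who chooses what to check, and the
encoding of a clause by eight locations of an ATS. Using one agent per
variable goes back to Jamroga and Dix~\cite{JD05}. The sequential
satisfiability problem used in~\cite{LMO08} comes from~\cite{LMS01} and is
still a usual starting point for such bounds~\cite{WdH26}.

The hardness of lexicographic maxima is due to Krentel~\cite{Kre88,Kre92}. We
include the short argument, so that no part of the reduction is left to a
citation. A variant of his problem was used for another model-checking lower
bound in~\cite{tCS13}. Iterating ``some move leads to a losing position'' is
the classical way of evaluating an acyclic game. Our hard formulae use only
``Next''; we do not claim this restriction as new, since, as we recall it, it
is stated for implicit CGSs in~\cite{BDJ10}. The upper bounds are obtained as
in~\cite{LMO08}.

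For expressiveness, comparing large models against small formulae is
classical~\cite{Eme90}, and proving undefinability by an invariant on truth
sets is developed in~\cite{KNSS22}. What is new here is the use of one-sided
challenges in Section~\ref{sec-compl} and the games of
Section~\ref{sec-expr}.

\subsection*{Plan of the paper}
Section~\ref{sec-defs} fixes the models and the logic.
Section~\ref{sec-compl} proves the two completeness theorems, and
Section~\ref{sec-expr} deals with ``Release''.

\section{Definitions}\label{sec-defs}

\subsection{Concurrent game structures}

\begin{definition}
A \emph{CGS} has a finite set $\Agt$ of agents and a finite set $\Loc$ of
locations, each labeled with a set of atomic propositions. At each location,
each agent has a finite nonempty set of moves. A \emph{complete move} $m$ at
$\ell$ selects one move per agent and determines a successor
$\delta(\ell,m)\in\Loc$.

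The CGS is \emph{explicit} if $\delta$ is given as a table. It is
\emph{implicit} if each $\delta(\ell,\cdot)$ is given by a list
$(\theta_0,\ell_0),\dots,(\theta_s,\ell_s)$, where the $\theta_j$ are boolean
combinations of tests $a=c$ (``agent $a$ plays $c$'') and $\theta_s=\top$. The
successor is then $\ell_j$ for the first $\theta_j$ that $m$ satisfies.
\end{definition}

\subsection{Alternating transition systems}

\begin{definition}
An \emph{ATS} has agents, labeled locations and moves as above, but every move
is an explicitly listed subset of $\Loc$. The sets selected by any complete
move $m$ at $\ell$ must have exactly one common element, and this element is
$\delta(\ell,m)$.
\end{definition}

\subsection{Coalitions, strategies, outcomes}
A \emph{coalition} is a set $A\subseteq\Agt$, and a move of $A$ selects one
move for each of its members. For such a move $m$ at $\ell$, let
$\Next(\ell,A,m)$ be the set of all $\delta(\ell,m')$ where $m'$ is a complete
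move extending $m$. A \emph{strategy} $F$ of $A$ maps each finite sequence
$\ell_0\cdots\ell_k$ to a move of $A$ at $\ell_k$. Its \emph{outcomes} from
$\ell_0$ are the infinite sequences with
$\ell_{k+1}\in\Next(\ell_k,A,F(\ell_0\cdots\ell_k))$ for all $k$.

\subsection{The logic \ATL}

\begin{definition}
The formulae of \ATL{} are
\[
\phi,\psi::=\top\mid p\mid\neg\phi\mid\phi\vee\psi\mid\Diam A\X\phi
\mid\Diam A(\phi\U\psi)\mid\Diam A(\phi\R\psi).
\]
A sequence $\ell_0\ell_1\cdots$ satisfies $\X\phi$ if $\ell_1\models\phi$. It
satisfies $\phi\U\psi$ if some $\ell_k$ satisfies $\psi$ and all earlier
locations satisfy $\phi$. It satisfies $\phi\R\psi$ if it does not satisfy
$(\neg\phi)\U(\neg\psi)$. Finally, $\ell\models\Diam A\pi$ if $A$ has a
strategy all of whose outcomes from $\ell$ satisfy $\pi$.
\end{definition}

The grammar of~\cite{LMO08} has negated path formulae in place of $\R$; the
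two versions translate into each other with linear overhead. We write $\G\phi$
for $\bot\R\phi$, and \ATLo{} for the fragment in which $\R$ occurs only in
this form. The set of locations satisfying $\phi$ is $\sem\phi$. The
\emph{model-checking problem} asks, given a structure, a location $\ell$ and a
formula $\phi$, whether $\ell\in\sem\phi$.

\section{Complexity of \ATL{} model checking}\label{sec-compl}

The upper bounds rest on the usual fixpoint description of the
modalities~\cite{AHK02}. Let
\[
\CPre(A,S)=\{\ell\mid\Next(\ell,A,m)\subseteq S
\text{ for some move $m$ of $A$ at $\ell$}\}.
\]

\begin{lemma}\label{lem-fix}
Let $S=\sem\phi$ and $T=\sem\psi$. Then $\sem{\Diam A\X\phi}=\CPre(A,S)$, and
$\sem{\Diam A(\phi\U\psi)}$ and $\sem{\Diam A(\phi\R\psi)}$ are the respective
limits $Y$ and $Z$ of
\begin{align*}
Y_0&=\emptyset, & Y_{k+1}&=T\cup(S\cap\CPre(A,Y_k)),\\
Z_0&=\Loc, & Z_{k+1}&=T\cap(S\cup\CPre(A,Z_k)).
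\end{align*}
\end{lemma}

\begin{proof}
The first claim is the definition. From $Y$, the coalition reaches $T$ through
$S$ by always moving into an earlier $Y_k$. A location outside $Y$ is outside
$T$, and if it is in $S$, then every move of $A$ allows a successor outside
$Y$. So from there, every strategy has an outcome violating $\phi\U\psi$.

From $Z\subseteq T$, the coalition can stay in $Z$ up to and including the
first visit to $S$, which ensures $\phi\R\psi$. A location outside $Z_{k+1}$
is either outside $T$, or it is outside $S$ and every move of $A$ allows a
successor outside $Z_k$. By induction on $k$, every strategy from there has an
outcome satisfying $(\neg\phi)\U(\neg\psi)$.
\end{proof}

Both sequences are monotone, so they stabilize within $|\Loc|$ steps.
Evaluating subformulae bottom-up thus solves model checking in polynomial
time, given an oracle for ``$\ell\in\CPre(A,S)$''. This remains true if the
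formula is given as a DAG.

\subsection{Computing a lexicographic maximum in \ATL}

Order $\{0,1\}^n$ lexicographically, with the first bit most significant, and
put $\max\emptyset=0^n$. We use two problems. In each, the input includes an
index $r\le n$, and the question is whether bit $r$ of $\max W$ is $1$.
\begin{itemize}
\item \LEX2: the input has a 3-CNF $\phi(x_1,\dots,x_n)$, and
$W=\{x\mid\phi(x)\}$.
\item \LEX3: the input has a boolean formula
$\phi(x_1,\dots,x_n,y_1,\dots,y_m)$, and $W=\{x\mid\forall y.\ \phi(x,y)\}$.
\end{itemize}

\begin{proposition}[Krentel]\label{prop-lex}
\LEX2 is \DD2-hard and \LEX3 is \DD3-hard, under logarithmic-space reductions.
\end{proposition}

\begin{proof}
Take a machine with a polynomial clock and an oracle for satisfiability
(resp.\ $\exists\forall$-satisfiability), and fix its input. A query $u$ is
positive iff some assignment $v$ of its existential variables is a witness.
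Being a witness is a property in $\mathsf P$ (resp.\ $\mathsf{coNP}$), and we
pad all assignments to one polynomial length. By adding dummy queries, we may
assume that the machine always asks exactly $r$ queries, and that the last one
is positive iff it accepts.

Let $H$ be the set of strings $a_1\cdots a_r\,v_1\cdots v_r$ such that,
whenever $a_i=1$, the string $v_i$ is a witness for the query asked after
receiving the answers $a_1,\dots,a_{i-1}$. The sequence $c_1\cdots c_r$ of
correct answers begins some string of $H$. If a string of $H$ first differs
from it at position $i\le r$, then its $i$-th query is the correct one, so
$a_i=1$ would force $c_i=1$; hence $a_i<c_i$. Therefore $\max H$ begins with
$c_1\cdots c_r$, and its bit $r$ says whether the machine accepts.

In the first case, membership in $H$ is in $\mathsf P$. The Cook--Levin
construction gives a 3-CNF $\phi$ with $H=\{x\mid\exists y.\ \phi(x,y)\}$. If
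we order the variables $y$ after $x$, the largest satisfying assignment of
$\phi$ begins with $\max H$. In the second case, membership is in
$\mathsf{coNP}$, and the same construction applied to the complement gives
$H=\{x\mid\forall y.\ \phi(x,y)\}$.
\end{proof}

The bits of $z=\max W$ satisfy the recurrence
\begin{equation}\label{eq-rec}
z_i=1\iff\text{some $x\in W$ has $x_i=1$ and $x_j\ge z_j$ for all $j<i$.}
\end{equation}
Indeed, if $z_i=1$ we can take $x=z$. If $z_i=0$, such an $x$ would be
lexicographically larger than $z$.

We now describe games that follow this recurrence. Consider a CGS or ATS with
distinguished locations $q_1,\dots,q_n$ and a coalition $A$ whose moves at
each $q_i$ are the vectors $x\in\{0,1\}^n$. Call the remaining locations
\emph{constants}. A constant is \emph{true} if it is labeled with $p$, and
\emph{false} otherwise. The structure \emph{represents}
$W\subseteq\{0,1\}^n$ if the following hold for all $i$ and $x$:
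\begin{enumerate}
\item[(a)] all successors of a true constant are false constants, and all
successors of a false constant are true constants;
\item[(b)] $\Next(q_i,A,x)$ contains no true constant iff $x\in W$ and
$x_i=1$;
\item[(c)] in that case, $q_j\in\Next(q_i,A,x)$ iff $j<i$ and $x_j=0$.
\end{enumerate}
Define formulae of size linear in $k$ by
\[
\psi_0=p,\qquad\psi_{k+1}=\Diam A\X\neg\psi_k .
\]

\begin{lemma}\label{lem-key}
Suppose the structure represents $W$, and let $z=\max W$. For all $k\ge i$, we
have $q_i\models\psi_k$ iff $z_i=1$.
\end{lemma}

\begin{proof}
By (a), for every $k$, a constant satisfies $\psi_k$ iff it is true. We argue
by induction on $i$. We have $q_i\models\psi_k$ iff, for some $x$, no location
of $\Next(q_i,A,x)$ satisfies $\psi_{k-1}$. By (b) and (c), this means that
$x\in W$, that $x_i=1$, and that $q_j\not\models\psi_{k-1}$ for each $j<i$
with $x_j=0$. Since $k-1\ge j$, the induction hypothesis turns the last
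condition into $x_j\ge z_j$ for all $j<i$. Now apply~\eqref{eq-rec}.
\end{proof}

For the lower bounds, it therefore suffices to build a structure representing
$W$ and to ask whether $q_r\models\psi_r$.

\subsection{Model checking \ATL{} on implicit CGSs}

\begin{proposition}
Model checking \ATL{} on implicit CGSs is in \DD3.
\end{proposition}

\begin{proof}
We have $\ell\in\CPre(A,S)$ iff there is a move of $A$ such that, for all
moves of the other agents, the successor is in $S$. The successor is
computable in polynomial time, so this is a \SP2 oracle.
\end{proof}

\begin{proposition}
Model checking \ATL{} on implicit CGSs is \DD3-hard.
\end{proposition}

\begin{proof}
Take an instance of \LEX3. Agents $A_1,\dots,A_n$ and $B_1,\dots,B_m$ have
moves $0$ and $1$, agent $D$ has moves $1,\dots,n$, and
$A=\{A_1,\dots,A_n\}$. Besides $q_1,\dots,q_n$, there are a true constant $t$
and a false constant $f$, each the only successor of the other. Let $\hat\phi$
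be $\phi$ with each $x_j$ replaced by the test $A_j=1$ and each $y_j$ by the
test $B_j=1$. The list at $q_i$ is
\[
(\neg\hat\phi\vee A_i=0,\ t),\qquad
(D=j\wedge A_j=0,\ q_j)\ \text{ for each }j<i,\qquad
(\top,\ f).
\]
When $A$ plays $x$, the location $t$ is excluded iff $x_i=1$ and $\phi(x,y)$
holds for all $y$. In that case the possible successors are $f$ and the $q_j$
with $j<i$ and $x_j=0$. So this CGS, which is computable in logarithmic space,
represents $W$. Lemma~\ref{lem-key} and Proposition~\ref{prop-lex} conclude.
\end{proof}

Together, the two propositions give:

\begin{theorem}\label{thm-cgs}
On implicit CGSs, \ATL{} model checking is \DD3-complete.
\end{theorem}

\subsection{Model checking \ATL{} on ATSs}

\begin{proposition}
Model checking \ATL{} on ATSs is in \DD2.
\end{proposition}

\begin{proof}
A location is in $\Next(\ell,A,m)$ iff it belongs to every set selected by $m$
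and to at least one move of each agent outside $A$. So this set is computable
in polynomial time, and guessing $m$ decides $\ell\in\CPre(A,S)$ in \NP.
\end{proof}

\begin{proposition}
Model checking \ATL{} on ATSs is \DD2-hard.
\end{proposition}

\begin{proof}
Take an instance of \LEX2. The agents are those of $A=\{A_1,\dots,A_n\}$ and
one more agent $D$. The constants are the pairs $(c,v)$, where $c$ is a clause
of $\phi$ or a unit clause $x_j$, and $v$ is a valuation of the at most three
variables of $c$. The constant $(c,v)$ is true iff $v$ \emph{falsifies} $c$.
Write $t_j$ and $f_j$ for the true and the false constant of the unit clause
$x_j$. Every agent has the single move $\{f_1\}$ at each true constant, and
the single move $\{t_1\}$ at each false constant. This gives (a).

Each location \emph{carries} a partial valuation: $(c,v)$ carries $v$, and
$q_j$ carries $x_j=0$. Note that $f_j$ carries $x_j=1$. At $q_i$, the moves
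are as follows.
\begin{itemize}
\item For $b\in\{0,1\}$, move $b$ of $A_j$ is the set of all locations whose
valuation does not give $x_j$ the value $1-b$.
\item The moves of $D$ are the set of all pairs $(c,v)$, for each fixed clause
$c$ of $\phi\wedge x_i$, and the set $\{q_j,f_j\}$, for each $j<i$.
\end{itemize}
When $A$ plays $x$, the intersection of its sets consists of the locations
whose valuation agrees with $x$. Each move of $D$ contains exactly one such
location, so we have defined an ATS. Writing $x|_c$ for the restriction of $x$
to the variables of $c$, we get
\begin{align*}
\Next(q_i,A,x)={}&\{(c,x|_c)\mid c\text{ a clause of }\phi\wedge x_i\}\\
&\cup\{q_j\mid j<i,\ x_j=0\}\cup\{f_j\mid j<i,\ x_j=1\}.
\end{align*}
This set contains no true constant iff $x$ satisfies $\phi\wedge x_i$, which
is (b), and (c) can be read off directly. So this ATS, which is computable in
logarithmic space, represents $W$. Lemma~\ref{lem-key} and
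Proposition~\ref{prop-lex} conclude.
\end{proof}

Together, the two propositions give:

\begin{theorem}\label{thm-ats}
On ATSs, \ATL{} model checking is \DD2-complete.
\end{theorem}

\section{Expressiveness}\label{sec-expr}

On a single path, $a\R b$ is equivalent to $\G b\vee b\U(a\wedge b)$. A
coalition may be able to enforce this disjunction without being able to
enforce either disjunct, and no other rewriting works either.

\begin{theorem}\label{thm-rel}
Let $\emptyset\ne A\subsetneq\Agt$. No formula of \ATLo{} is equivalent to
$\Diam A(a\R b)$, whether over explicit CGSs, implicit CGSs or ATSs.
\end{theorem}

We first take $\Agt=\{A_1,A_2\}$ and $A=\{A_1\}$. For $n\ge2$, the CGS
$\mathcal C_n$ has locations $0,\dots,2n-1$. Proposition $a$ holds only at
$0$, proposition $b$ holds everywhere except at $n$, and no other proposition
holds anywhere. Put
\[
E_0=\Loc,\qquad E_\ell=\{0,\ell-1,\ell\}\quad\text{for }\ell>0 .
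\]
At every location, $A_1$ plays some $u\in\Loc\cup\{*\}$ and $A_2$ plays some
$v\in\Loc$, with
\[
\delta(\ell,u,v)=
\begin{cases}
(u+v)\bmod 2n&\text{if }u\ne*,\\
v&\text{if }u=*\text{ and }v\in E_\ell,\\
0&\text{otherwise.}
\end{cases}
\]
Thus $\Next(\ell,\{A_1\},*)=E_\ell$, and every other move of a coalition
$C\ne\Agt$ allows all locations as successors. The coalition $\Agt$ can select
any successor. In particular:
\begin{equation}\label{eq-path}
\parbox{0.8\textwidth}{a sequence with $\ell_{k+1}\in E_{\ell_k}$ for all $k$
is an outcome of every strategy of every coalition $C\ne\Agt$.}
\end{equation}

\begin{lemma}\label{lem-deg}
In $\mathcal C_n$, let $S=\sem\phi$ and $T=\sem\psi$. For every coalition $C$,
the sets $\sem{\Diam C\G\phi}$ and $\sem{\Diam C(\phi\U\psi)}$ are among
$\emptyset$, $\Loc$, $S$, $T$ and $S\cup T$.
\end{lemma}

\begin{proof}
Let $C\ne\Agt$. By~\eqref{eq-path}, every strategy from $\ell$ has the outcome
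$\ell\,\ell\,\ell\cdots$, so ``Until'' yields $T$. It also has the outcome
$\ell\,0\,\ell'\,\ell'\cdots$ for every $\ell'$, so ``Always'' yields $\Loc$
if $S=\Loc$, and $\emptyset$ otherwise.

The coalition $\Agt$ can stay in place, so ``Always'' yields $S$. It can jump
anywhere, so ``Until'' yields $S\cup T$ if $T\ne\emptyset$, and $\emptyset$
otherwise.
\end{proof}

\begin{lemma}\label{lem-const}
In $\mathcal C_n$, a formula of \ATLo{} with at most $d$ nested
$\mathbf X$-modalities has a constant truth value on
$L_d=\{\ell\mid(\ell\bmod n)>d\}$.
\end{lemma}

\begin{proof}
We use induction on the formula. Atomic propositions are constant on $L_d$,
which contains neither $0$ nor $n$. Boolean connectives preserve constancy,
and so do ``Always'' and ``Until'' by Lemma~\ref{lem-deg}.

Consider $\Diam C\X\phi$, where $d\ge1$ and $\phi$ is constant on $L_{d-1}$.
If $C\ne\{A_1\}$, the family of sets $\Next(\ell,C,m)$ does not depend on
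$\ell$, so neither does the truth value. If $C=\{A_1\}$, the formula holds at
$\ell\in L_d$ iff $\phi$ holds at $0$, $\ell-1$ and $\ell$. The last two
locations are in $L_{d-1}$, so this does not depend on $\ell$ either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rel}]
Take a formula of \ATLo{} with $d$ nested $\mathbf X$-modalities, and let
$n=d+2$. By Lemma~\ref{lem-const}, it has the same value at the locations
$n-1$ and $2n-1$ of $\mathcal C_n$.

However, $\Diam{\{A_1\}}(a\R b)$ distinguishes them. It holds at $n-1$: if
$A_1$ always plays $*$, the play stays in $\{1,\dots,n-1\}$, where $b$ holds,
unless it reaches $0$, where $a\wedge b$ holds. It fails at $2n-1$:
by~\eqref{eq-path}, every strategy has an outcome beginning with
$2n-1,2n-2,\dots,n$, which reaches $\neg b$ without meeting $a$.

This settles explicit CGSs, and also implicit ones, since any table can be
written as a list. For ATSs, we record the last moves in the location, as
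in~\cite{GJ04,LMO08}. The locations are the triples $(\ell,u',v')$, labeled
like $\ell$. At such a location, move $u$ of $A_1$ is the set of triples
$(\delta(\ell,u,v),u,v)$ for all $v$, and move $v$ of $A_2$ is the set of
these triples for all $u$. Two such moves meet in exactly one location. The
first projection $\pi$ maps $\Next((\ell,u',v'),C,m)$ onto $\Next(\ell,C,m)$,
so $\CPre(C,\pi^{-1}(S))=\pi^{-1}(\CPre(C,S))$. By Lemma~\ref{lem-fix} and
induction on formulae, $(\ell,u',v')$ and $\ell$ satisfy the same formulae of
\ATL{}.

For general $\Agt$ and $A$, choose $A_1\in A$ and $A_2\notin A$, and give
every other agent a single move with no effect (in the ATS, the set of all
locations). Each coalition then acts as its intersection with $\{A_1,A_2\}$,
and the same argument applies.
\end{proof}

\section{Conclusion}

We have reproved the \DD2- and \DD3-completeness of \ATL{} model checking, and
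the undefinability of ``Release''. Both lower bounds come from the
recurrence~\eqref{eq-rec}, and they need only one coalition, one atomic
proposition and the modality ``Next''. The two kinds of models differ only in
how the opponents test a proposed vector: an ATS lets them inspect a clause,
while an implicit CGS lets them supply the values of universally quantified
variables.

\begin{thebibliography}{KNSS22}

\bibitem[AHK97]{AHK97}
R.~Alur, T.~A. Henzinger, and O.~Kupferman.
Alternating-time temporal logic.
In \emph{Proc.\ FOCS}, pages 100--109, 1997.

\bibitem[AHK02]{AHK02}
R.~Alur, T.~A. Henzinger, and O.~Kupferman.
Alternating-time temporal logic.
\emph{J.~ACM}, 49(5):672--713, 2002.

\bibitem[BDJ10]{BDJ10}
N.~Bulling, J.~Dix, and W.~Jamroga.
Model checking logics of strategic ability: Complexity.
In \emph{Specification and Verification of Multi-Agent Systems},
pages 125--159. Springer, 2010.

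\bibitem[Eme90]{Eme90}
E.~A. Emerson.
Temporal and modal logic.
In \emph{Handbook of Theoretical Computer Science}, volume~B. Elsevier, 1990.

\bibitem[GJ04]{GJ04}
V.~Goranko and W.~Jamroga.
Comparing semantics of logics for multi-agent systems.
\emph{Synthese}, 139(2):241--280, 2004.

\bibitem[JD05]{JD05}
W.~Jamroga and J.~Dix.
Do agents make model checking explode (computationally)?
In \emph{Proc.\ CEEMAS}, LNCS 3690. Springer, 2005.

\bibitem[KNSS22]{KNSS22}
S.~Knight, P.~Naumov, Q.~Shi, and V.~Suntharraj.
Truth set algebra: A new way to prove undefinability.
arXiv:2208.04422, 2022.

\bibitem[Kre88]{Kre88}
M.~W. Krentel.
The complexity of optimization problems.
\emph{J.~Comput.\ Syst.\ Sci.}, 36(3):490--509, 1988.

\bibitem[Kre92]{Kre92}
M.~W. Krentel.
Generalizations of Opt~P to the polynomial hierarchy.
\emph{Theoret.\ Comput.\ Sci.}, 97(2):183--198, 1992.

\bibitem[LMO08]{LMO08}
F.~Laroussinie, N.~Markey, and G.~Oreiby.
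On the expressiveness and complexity of ATL.
\emph{Log.\ Methods Comput.\ Sci.}, 4(2:7), 2008. arXiv:0804.2435.

\bibitem[LMS01]{LMS01}
F.~Laroussinie, N.~Markey, and Ph.~Schnoebelen.
Model checking CTL$^+$ and FCTL is hard.
In \emph{Proc.\ FoSSaCS}, LNCS 2030, pages 318--331. Springer, 2001.

\bibitem[tCS13]{tCS13}
B.~ten Cate and L.~Segoufin.
Unary negation.
\emph{Log.\ Methods Comput.\ Sci.}, 9(3), 2013. arXiv:1309.2069.

\bibitem[WdH26]{WdH26}
Z.~Wang and R.~de Haan.
The model checking problem for distributed knowing how is
$\Delta^p_2$-complete.
arXiv:2606.26709, 2026.

\end{thebibliography}

\end{document}
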